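\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Hil}{\mathcal H}
\newcommand{\BH}{\mathcal B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\CAR}{M_{2^\infty}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\id}{\operatorname{id}}
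\newcommand{\vt}{\mathbin{\bar\otimes}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}

\title[Solution to Thomas's Problem]{Solution to Thomas's Problem\\
about unitary duals of nonamenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Thomas asked whether every countable nonamenable group is
representation universal, that is, whether its irreducible unitary
representations are as hard to classify as those of a free group.
We show that the answer is negative. We construct an infinite Kazhdan
group $G$ such that, for every Borel probability on its irreducible
representations, unitary equivalence on a conull set is Borel reducible
to the spectrum of the CAR algebra. Up to null sets, the dual of $G$
is therefore no more complicated than the dual of an amenable group.

Every unitary representation of $G$ that is disjoint from the regular
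representation generates an injective von Neumann algebra. In
particular, $G$ has exactly one noninjective factor representation
up to quasi-equivalence.
\end{abstract}
\maketitle

\section{Introduction}

The irreducible unitary representations of a countable group can
almost never be listed, but the classification problems they pose can
be compared. All amenable groups that are not of type I pose the same
problem, and free groups pose a strictly harder one. It is natural to
expect that the dividing line is amenability. The purpose of this
paper is to construct a nonamenable group which, for every measure,
falls on the amenable side.

For a countable group or a separable $C^*$-algebra $D$, let $\Irr(D)$
be the Polish space of its irreducible representations on the spaces
$\C^n$ and $\ell^2$, and let $E_D$ be unitary equivalence. A
\emph{homomorphism} between equivalence relations sends equivalent
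points to equivalent points. A \emph{reduction} also sends inequivalent
points to inequivalent points. We write $E\le_B F$ when there is a
Borel reduction, and $E<_BF$ when moreover $F\not\le_BE$. A relation
$E$ is \emph{measure reducible} to $F$ if every Borel probability on
its domain has a conull Borel set $X$ with $E|_X\le_BF$.

\subsection{Thomas's question}

Thomas \cite{Thomas} calls a countable group $G$ \emph{representation
universal} if unitary equivalence of the infinite-dimensional
irreducible representations of every countable group is Borel reducible
to that of $G$. He proved that $F_2$ is representation universal.
Building on Elliott's work on AF algebras \cite{Elliott}, he also proved
that the duals of all amenable non-type-I groups are Borel isomorphic;
their common degree is that of the CAR algebra $\CAR$. He then asked
whether every countable nonamenable group is representation universal.

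In his solution of Dixmier's problem on spectra, Lupini \cite{Lupini}
showed that these two degrees are different. He proved that every
separable nuclear spectrum reduces to the CAR spectrum, and that
homomorphisms from ergodic actions of Kazhdan groups to a nuclear
spectrum are essentially constant. He lists Thomas's question among
the problems that remain open. A positive answer would have divided
the non-type-I groups into exactly two classes according to
amenability.

\subsection{The measured comparison}

\begin{introtheorem}\label{intro:A}
There is an infinite, torsion-free, two-generator group $G$ with
property~$(T)$ such that $E_G$ is measure reducible to $E_{\CAR}$.
\end{introtheorem}

In the other direction, $E_{\CAR}\le_BE_G$ holds for every non-type-I
group \cite[Proposition~3]{Farah}. Thus $G$ has the least nonsmooth
dual for measure reducibility. Under the continuum hypothesis there
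is a single universally measurable reduction
(Corollary~\ref{cor:CH}). We do not obtain a Borel reduction defined
on all of $\Irr(G)$, and none is needed for Thomas's question.

\begin{introtheorem}\label{intro:B}
Let $G$ be the group of Theorem~\ref{intro:A}. Every Borel homomorphism
to $E_G$ from the orbit relation of an ergodic probability-preserving
action of a countable Kazhdan group takes values in one class almost
everywhere. Consequently $E_G<_BE_{F_2}$, and the nonamenable group
$G$ is not representation universal.
\end{introtheorem}

\subsection{Factor representations}

All representations of an amenable group generate injective von
Neumann algebras, while the regular representation $\lambda$ of a
nonamenable group never does. For our group this is the only failure.

\begin{introtheorem}\label{intro:C}
For the same group $G$, the algebra $\pi(G)''$ is injective for every
unitary representation $\pi$ disjoint from $\lambda$. Thus
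$C^*(G)^{**}$ is the direct sum of the $\mathrm{II}_1$ factor $L(G)$
and an injective von Neumann algebra.
\end{introtheorem}

Theorem~\ref{intro:A} requires more than this, since the regular
representation is itself a direct integral of irreducibles. Both
theorems come from a relative form of Theorem~\ref{intro:C},
Proposition~\ref{prop:equivariant}.

\subsection{Proof dependencies and earlier methods}

The geometric and the analytic arguments communicate only through
Theorem~\ref{thm:group}, and can be read separately.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item \emph{The group} (Sections~\ref{sec:marked}--\ref{sec:limit}).
We take a limit of quotients defined by randomly labelled complete
graphs. The relations bound norms in all unitary representations.
Random graphical quotients are due to Gromov \cite{Gromov}. The
ordering of relators by multiplicity and the use of the local-to-global
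principle near the critical density follow Ollivier \cite{Ollivier}.
Our relators are strongly dependent, so we give a full proof. We
measure words by a Green metric, as in \cite{BHM}. To preserve
bi-exactness we count almost minimal lifts, by a closure argument
modelled on that of Shelah--Spencer \cite{SS}.
\item \emph{Injectivity} (Section~\ref{sec:injective}).
The use of the biregular representation modulo compact operators goes
back to Akemann--Ostrand \cite{AO} and Ozawa \cite{OzawaSolid}. The
passage from norm inequalities to weak containment of standard forms
is Haagerup's method of self-polar forms; see \cite{PisierBook,BMO}.
\item \emph{The reduction} (Section~\ref{sec:measured}).
We construct fields of isometries that commute with all intertwiners,
in the spirit of the natural averages of \cite[Section~4]{Lupini}.
We iterate them as in the theory of finitely correlated states
\cite{FNW} to obtain irreducible CAR representations.
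\end{enumerate}

\section{Three invariants of marked groups}\label{sec:marked}

A \emph{marked group} is a quotient $H$ of $F_2$. We write $S$ for the
two generators and their inverses, $|g|$ for word length, and $B(r)$
for the ball of radius $r$. Convergence $H_k\to H$ means that the
labelled balls of each fixed radius eventually agree.

The \emph{defect} of a map $\eta:H\to\Prob(B(R))$ is
\[
 \sup\{\norm{\eta(sgt)-s\eta(g)}_1:\ |g|>R,\ s,t\in S\cup\{1\}\}.
\]
Let $b_H(R)$ be the infimum of these defects. It is nonincreasing in
$R$, and its convergence to zero is a form of bi-exactness
\cite[Chapter~15]{BO}. Suppose $H$ is infinite and
$b_H(R)<\epsilon$. Take $\eta$ of defect less than $\epsilon$, and let
$\zeta(x)$ be an ultralimit of $\eta(xg_i)$, where $|g_i|\to\infty$.
Then
\begin{equation}\label{eq:zeta}
 \zeta:H\to\Prob(B(R)),\qquad
 \norm{\zeta(sx)-s\zeta(x)}_1\le\epsilon\quad(x\in H,\ s\in S).
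\end{equation}

Let $c_H(r)$ be the Schur multiplier norm of the kernel
$1_{B(r)}(x^{-1}y)$. It equals the completely bounded norm of the map
$\mathsf m_r$ on $L(H)$ that truncates Fourier series to $B(r)$
\cite[Appendix~D]{BO}. The third invariant is $\norm{\lambda_H(f)}$,
for $f\in\C[F_2]$.

\begin{lemma}\label{lem:semicontinuity}
The three invariants are lower semicontinuous in $H$. Suppose that
$H_k\to H$ are infinite, that $b_H(R)\to0$, and that
$\limsup_kb_{H_k}(R)\le b_H(R)$ for every $R$. Then all three
invariants converge along $(H_k)$ to their values at $H$.
\end{lemma}
\begin{proof}
For lower semicontinuity of $b$, take pointwise ultralimits of the
maps $\eta$. The other two invariants are suprema over finite
submatrices, and these stabilize.

For the second assertion, fix $R$ with $b_H(R)<\epsilon$. For large
$k$ take $\zeta$ on $H_k$ as in \eqref{eq:zeta}. The unit vectors
$v_x=(x\zeta(x^{-1}))^{1/2}$ are supported in $xB(R)$, and
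$0\le1-\langle v_x,v_y\rangle\le\epsilon|x^{-1}y|$. For $f$ supported
in $B(r)$, the kernel $f(x^{-1}y)$ therefore differs from
\[
 \sum_zv_x(z)f(x^{-1}y)v_y(z)
\]
by at most $\epsilon r\norm f_1$, both in operator norm and in Schur
norm. Either norm of the displayed kernel is at most the corresponding
norm of $f(x^{-1}y)$ restricted to a ball $zB(R)$. For large $k$ this
restriction is the same as in $H$. Now let $\epsilon\to0$.
\end{proof}

We use a standard averaging device. Let $F_0\subseteq\dots\subseteq F_n$
and $F'_0\subseteq\dots\subseteq F'_n$ be nonempty sets of size at
most $D$, with $F_j\subseteq F'_{j+1}$ and $F'_j\subseteq F_{j+1}$.
Write $\mathsf u(F)$ for uniform probability on $F$. Comparison with
$\mathsf u(F_{j+1})$ and with $\mathsf u(F'_{j+1})$ gives
$\|\mathsf u(F_j)-\mathsf u(F'_j)\|_1\le
2\log(|F_{j+1}||F'_{j+1}|/|F_j||F'_j|)$. Hence
\begin{equation}\label{eq:averaging}
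 \Bigl\|\frac1n\sum_{j<n}\mathsf u(F_j)
       -\frac1n\sum_{j<n}\mathsf u(F'_j)\Bigr\|_1\le\frac{4\log D}{n}.
\end{equation}

\begin{lemma}\label{lem:prefix}
Let the marked group $H$ have $\delta$-slim triangles, with
$\delta\ge1$, and let $n>2\delta$. There are probabilities $\beta_g$,
for $|g|\ge7n$, supported in $\{2n\le|x|\le4n\}$, such that
\[
 \norm{\beta_{sgt}-s\beta_g}_1\le C(\delta+\log n)/n
 \qquad(s,t\in S\cup\{1\},\ |g|\ge7n+2).
\]
The constant $C$ is absolute. In particular $b_H(R)\to0$.
\end{lemma}
\begin{proof}
For $j\le n$, let $F(g,j)$ consist of the vertices $x$ with
$3n-j\le|x|\le3n+j$ that lie on a geodesic from $B(j)$ to $gB(j)$.
Such vertices are within $2\delta$ of a fixed geodesic from $1$ to
$g$, so $\log|F(g,j)|\le C(\delta+\log n)$. Moreover
$sF(g,j)\subseteq F(sgt,j+1)$. Apply \eqref{eq:averaging}.
\end{proof}

\section{Quotients by labelled complete graphs}\label{sec:quotients}

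Call a marked group \emph{admissible} if it is hyperbolic, is not
cyclic, and has a finite presentation on the marked generators whose
presentation complex is aspherical. Such a group is torsion-free.
This section proves the following inductive step.

\begin{proposition}\label{prop:step}
Let $H$ be admissible, let $h_1,\dots,h_m\in H$, and let
$\epsilon_1,\dots,\epsilon_m\in\{\pm1\}$ have sum zero. Suppose that
$y=\sum\epsilon_ih_i$ and $y_+=\sum h_i$ are selfadjoint, and that
$\norm{\lambda_H(y_+)}<e^\gamma\sqrt m$ with $\gamma>0$. Then there
are admissible quotients $Q_k$ of $H$, converging to $H$, such that
\[
 \limsup_k\norm y_{C^*(Q_k)}\le e^{6\gamma}\sqrt m,\qquad
 \limsup_kb_{Q_k}(R)\le b_H(R)\quad\text{for all }R.
\]
\end{proposition}

We may assume $e^{6\gamma}<\sqrt m$, since otherwise $Q_k=H$ works.
Put $L=\max(1,|h_1|,\dots,|h_m|)$. Throughout, $k$ is a large even
integer. Several lemmas involve a fixed bound $K$. The word
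\emph{bounded} and the symbol $O(\cdot)$ allow dependence on $K$ but
not on $k$. The letter $C$ denotes constants independent of both.

\subsection{The relations and the norm estimate}

Choose a power $M$ of $m$ with
$\log M=k(\frac12\log m-6\gamma)+O(1)$, and put $J=2m^k/M^2$. Thus
$\log J=12\gamma k+O(1)$. Let $\Gamma$ be the disjoint union of $J$
complete graphs on $M$ vertices, called \emph{blocks}, and orient its
edges. Give half the vertices of each block the sign $\sigma_v=1$,
and the others $\sigma_v=-1$. An edge $e=vv'$ has sign
$\epsilon_e=-\sigma_v\sigma_{v'}$.

A word $(i_1,\dots,i_k)\in\{1,\dots,m\}^k$ has sign
$\epsilon_{i_1}\cdots\epsilon_{i_k}$ and value
$h_{i_1}\cdots h_{i_k}$. There are $m^k/2$ words of each sign,
$m^k/2$ positive edges, and $m^k/2-m^k/M$ negative edges. A
\emph{labelling} is a sign-preserving injection from edges to words.
Let $u_e\in H$ be the value of the word assigned to $e$. Define
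$Q=Q_k$ by killing in $H$ the products of the $u_e^{\pm1}$ along all
closed paths of $\Gamma$.

There are elements $p_v\in Q$ with $u_e=p_v^{-1}p_{v'}$ for $e=vv'$.
For each block, in $C^*(Q)$,
\[
 0\le\Bigl(\sum_v\sigma_vp_v\Bigr)^*\Bigl(\sum_v\sigma_vp_v\Bigr)
   =M-\sum_e\epsilon_e(u_e+u_e^{-1}).
\]
Sum over the blocks and add the $m^k/M$ unused words. This gives
$2y^k\le JM+2m^k/M=4m^k/M$. Since $k$ is even, the norm estimate in
Proposition~\ref{prop:step} holds for every labelling. It remains to
choose one for which $Q$ has the required geometry.

\subsection{The Green metric and a generic labelling}

Put $\nu=y_+/m$ and $\varrho=e^\gamma/\sqrt m<1$. Add a small positive
multiple of $1_S$ to $\nu$ to obtain $\nu_1$ with
$\norm{\lambda(\nu_1)}<\varrho$. The Green function
$\mathcal G=\sum_{j\ge0}\varrho^{-j}\nu_1^{*j}$ belongs to
$\ell^2(H)$ and decays exponentially. Set
$d(g)=-\log(\mathcal G(g)/\mathcal G(1))$. Then $d$ is nonnegative,
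symmetric and subadditive, $|g|/C-C\le d(g)\le C|g|$, and
\begin{equation}\label{eq:green}
 \sum_ge^{-2d(g)}<\infty,\qquad
 \nu^{*k}(g)\le C\varrho^ke^{-d(g)}.
\end{equation}
Ancona's inequality holds for finitely supported symmetric generating
measures on nonelementary hyperbolic groups, up to the spectral radius
\cite[Section~2, Theorem~2.3]{Gouezel}. It says here that
\begin{equation}\label{eq:ancona}
 d(gg')\ge d(g)+d(g')-C\qquad\text{if }|gg'|=|g|+|g'|.
\end{equation}
Since $\nu^{*k}(u_e)\ge m^{-k}$, we also have
\begin{equation}\label{eq:chord}
 d(u_e)\le\ell+C,\qquad\text{where }\ell=k(\tfrac12\log m+\gamma).
\end{equation}

Let $\hat g$ be the ShortLex least word representing $g\in H$. It is
geodesic, and its subwords are again ShortLex least. We identify these
subwords with their values.

A \emph{list over $h\in H$} is a sequence $e_1,\dots,e_p$ of distinct
edges. We always assume $p\le\log k$ and $|h|\le k^2$. The \emph{text}
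of the list is the sequence of words
$\hat h,\hat u_{e_1},\dots,\hat u_{e_p}$. A subword $z$ of
$\hat u_{e_i}$ is \emph{predictable} in either of two cases.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item It can be cut into at most $k^{2/3}$ pieces, each equal in $H$
to some $ct^{\pm1}c'$, where $|c|,|c'|\le\log k$ and $t$ is a subword
of the text that ends before the piece begins.
\item There are $c\ne1$ and $c'$, of length at most $k^{2/3}$, with
$z^{-1}cz=c'$.
\end{enumerate}
Given the preceding text, there are $\exp O(k^{2/3}\log k)$
possibilities for a predictable subword. In case (b) this uses
torsion-freeness: for fixed $c,c'$ the solutions lie in a coset of a
cyclic centralizer, and such a coset has $O(k)$ elements in $B(Lk)$.

A \emph{parsing} of $\hat u_{e_i}$ cuts it into at most $\log k$
subwords and marks some predictable ones. Its \emph{weight} is the sum
of $d$ over the unmarked subwords minus the sum over the marked ones.
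Let $\omega_i$ be the least weight of a parsing. Let $a_i$ be $\log M$
times the number of endpoints of $e_i$ not met by earlier edges, plus
$\log J$ if its block is not met by earlier edges. The \emph{cost} of
$e_i$ is
\[
 \kappa_i=a_i+\min\{0,\ k\log\varrho+\omega_i\}.
\]

\begin{lemma}\label{lem:generic}
For large $k$ there is a labelling such that every list over every
$h$ has total cost at least $-2d(h)-k^{3/4}$.
\end{lemma}
\begin{proof}
Fix the text preceding a label $u$. Fix also the number of subwords in
a parsing of $\hat u$, their marks, and the integer parts of their
$d$-values. By \eqref{eq:green} there are at most $Ce^{2t}$ elements
with $d\le t$. Reading from left to right, we find at most
$\exp(2\sum_{\rm unmarked}d+O(k^{2/3}\log^2k))$ possibilities for
$u$. By \eqref{eq:green} and \eqref{eq:ancona}, each has
$\nu^{*k}$-mass at most $\varrho^k\exp(-\sum_{\rm all}d+O(\log k))$.
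There are $\exp O(\log^2k)$ choices for the parsing data. Hence, for
each integer $t\le0$, the labels with
$\min\{0,k\log\varrho+\omega_i\}\le t$ have mass at most
$\exp(t+O(k^{2/3}\log^2k))$.

Choose the labelling uniformly at random. The joint law of the labels
of $p\le\log k$ distinct edges is at most $4^p(\nu^{*k})^{\otimes p}$.
Given the earlier edges and the value of $a_i$, there are at most
$(2\log k)^2e^{a_i}$ choices of $e_i$. Sum over $p$, the $a_i$, and
the integers $t$. The expected number of lists over $h$ violating the
conclusion is at most
\[
 \exp\bigl(-2d(h)-k^{3/4}+O(k^{2/3}\log^3k)\bigr).
\]
By \eqref{eq:green} the sum over $h$ tends to zero.
\end{proof}

Fix such a labelling from now on.

\begin{lemma}\label{lem:closed}
Fix $K$. For large $k$ and $|h|\le Kk$, there is a list $T$ over $h$
of bounded length such that
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item $T$ contains every edge both of whose endpoints it meets;
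\item any $K$ or fewer further edges appended to $T$ have total cost
at least $-\gamma k/4$.
\end{enumerate}
For $h=1$ the empty list has these properties.
\end{lemma}
\begin{proof}
Start with the empty list. While (ii) fails, append a violating
sequence, and then append the edges required by (i). The latter have
nonpositive cost. Each round lowers the total cost by at least
$\gamma k/4$. By Lemma~\ref{lem:generic} the number of rounds is
bounded, and it is zero if $h=1$.
\end{proof}

\subsection{Diagrams and bands}

Let $Y$ be the aspherical presentation complex of $H$, and map $\Gamma$
to $Y$ by sending $e$ along $\hat u_e$. In each block, fill the
triangles through one chosen vertex. The resulting complex
$\bar\Gamma$ has contractible components, and
$Y_k=Y\cup_\Gamma\bar\Gamma$ is a presentation complex for $Q$.

A \emph{diagram for $(h,h')$} is a map $\Sigma\to Y$, where $\Sigma$
is a sphere with finitely many holes. One boundary circle is
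\emph{outer} and reads $\hat h'\hat h^{-1}$. The others are
\emph{inner}, and factor through specified closed edge paths of
$\Gamma$. The \emph{sides} are $\hat h$, $\hat h'$, and the occurrences
of edges on inner circles. The \emph{size} is the number of inner
sides. Capping the inner circles in $\bar\Gamma$ gives a disc in $Y_k$.
A diagram exists exactly when $h=h'$ in $Q$. A \emph{spherical} diagram
is a diagram for $(1,1)$. When necessary we thicken boundary vertices
to intervals mapped to the base point.

The following moves preserve the homotopy class of the capped disc.
We can cancel backtracking in an inner circle, and fill an inner circle
of length zero. We can split an inner circle at a repeated vertex of
$\Gamma$. Finally, suppose two inner circles contain oppositely
oriented occurrences of one edge. Suppose an embedded arc joins
corresponding points of these occurrences and is null-homotopic in
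$Y$. We can cut along this \emph{folding arc}, merge the circles, and
cancel the two occurrences.

No move increases the size, so every diagram can be made
\emph{reduced}: its inner circles are simple cycles of length at least
three, and it has no folding arc.

A \emph{band} is a rectangle embedded in $\Sigma$ with two opposite
edges on $\partial\Sigma$. These are its \emph{feet}; they are subwords
of sides and have equal length. The arcs across the rectangle that
join corresponding vertices of the feet are its \emph{rungs}. The
boundary orientation traverses the two feet in opposite directions.

\begin{lemma}\label{lem:bands}
A reduced diagram of size at most $K$ has a bounded number of disjoint
bands whose feet cover all but boundedly many letters of
$\partial\Sigma$, and whose rungs represent elements of $H$ of bounded
length.
\end{lemma}
\begin{proof}
Join the boundary circles by disjoint arcs forming a spanning tree,
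choosing the arcs to minimize the total length of the elements they
represent. Homotope the map so that they read geodesic words. Cutting
along them produces a geodesic polygon in $H$ with boundedly many
sides. Triangulate this polygon and compose the tripod identifications
of its thin triangles. This gives boundedly many noncrossing bands
covering all but boundedly many letters, with rungs of length at most
a constant $D$.

Suppose a rung joins a vertex $x$ of a cutting arc $\alpha$ to a
boundary circle. Deleting $\alpha$ splits the tree into two parts.
Reconnect them by this rung, followed by the portion of $\alpha$ from
$x$ to the part not containing that circle. Minimality shows that $x$
is within $D$ of an end of $\alpha$. Hence bands joining cutting arcs
to sides have bounded length. Discard all bands with a foot on a
cutting arc.
\end{proof}

Consider a reduced diagram for $(h,h')$ of size at most $K$, with
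$|h|\le Kk$. Fix its bands and a list $T$ as in
Lemma~\ref{lem:closed}. An inner side is \emph{old} if its edge is in
$T$. Cutting the inner circles at the vertices met by $T$ divides the
other inner sides into \emph{runs}. A \emph{closed} run is an entire
uncut circle and has at least three sides. The other runs are
\emph{open}. They have at least two sides, by
Lemma~\ref{lem:closed}(i).

\begin{lemma}\label{lem:inequality}
Let $\mathcal C$ be a nonempty set of runs not joined by any band to
a run outside $\mathcal C$. Suppose it has $E$ sides and $q$ open
runs. Let $D_+$ be the sum of $d$ over the feet on $\hat h'$ of bands
coming from $\mathcal C$. Let $D_-$ be the sum of $d$ over the feet on
$\mathcal C$ of bands leading to $\hat h$ or to old sides. Then
\[
 D_+\ge D_-+q\ell+\tfrac34\gamma kE-O(1).
\]
\end{lemma}
\begin{proof}
Let $e_1,\dots,e_p$ be the distinct edges occurring in $\mathcal C$,
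with multiplicities $n_1\ge\dots\ge n_p$. Append them to $T$ in this
order. Every initial segment has cost at least $-\gamma k/4$, so
summation by parts gives
\begin{equation}\label{eq:lower}
 \sum_in_i\kappa_i\ge-n_1\gamma k/4\ge-\gamma kE/4.
\end{equation}

\emph{Weights.}
The feet on each occurrence of $e_i$, and its uncovered letters, cut
$\hat u_{e_i}$ into boundedly many subwords. Mark a foot if its band
leads to $\hat h$, to an old side, or to an occurrence of $e_j$ with
$j<i$. Such a foot is predictable by (a). We claim that one foot of
each band between occurrences of the same $e_i$ can also be marked.
Regard its feet as subwords $z,z'$ of $\hat u_{e_i}$.

Suppose first that the band reverses the direction of this word. If
$z$ and $z'$ overlap, split the band at the fixed point of the
reflection, discarding at most one letter of each foot. Now one foot
precedes the other, and the later one is predictable by (a).

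Otherwise $z'=czc'$ with $c,c'$ of bounded length, and we may assume
that $z'$ begins $t\ge0$ letters after $z$. If $t\ge\sqrt k$, cutting
$z'$ into pieces of length at most $\sqrt k$ shows that it satisfies
(a). If $t<\sqrt k$, there are subwords $x,x'$ of length $t$ with
$xz'=zx'$. Therefore $z^{-1}(xc)z=x'c'^{-1}$. The two occurrences are
oppositely oriented, and lie on different circles because the circles
are simple. If $xc=1$, a rung followed by $x$ would be a folding arc.
Thus $xc\ne1$, and $z$ satisfies (b). This proves the claim.

We have obtained a parsing for each occurrence. The two feet of a
band within $\mathcal C$ contribute $O(1)$ together to the sum of the
weights. Hence
\begin{equation}\label{eq:weights}
 \sum_in_i\omega_i\le D_+-D_-+O(1).
\end{equation}

\emph{Vertices and blocks.}
Suppose a vertex is first met by $e_i$. Each occurrence of $e_i$ gives
a corner at that vertex in the interior of a run. These $n_i$ corners
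are distinct, since the circles are simple. Similarly, a block first
met by $e_i$ carries at least $n_i$ closed runs of $\mathcal C$.
Thus $\sum n_i(a_i+k\log\varrho)+q\ell$ is at most a sum over the runs.
Up to $O(1)$, a run with $j$ sides contributes
\begin{align*}
 j\log M+\log J+jk\log\varrho&=(12-5j)\gamma k
       &&\text{if it is closed},\\
 (j-1)\log M+jk\log\varrho+\ell&=(7-5j)\gamma k
       &&\text{if it is open}.
\end{align*}
Both are at most $-j\gamma k$, because $j\ge3$ and $j\ge2$
respectively. With \eqref{eq:weights} this gives
$\sum n_i\kappa_i\le-\gamma kE-q\ell+D_+-D_-+O(1)$. Compare with
\eqref{eq:lower}.
\end{proof}

Take $h=1$ and $T$ empty, and let $\mathcal C$ consist of all inner
circles. By \eqref{eq:ancona}, for fixed $K$ and large $k$, a reduced
diagram for $(1,w)$ of size $E\le K$ satisfies
\begin{equation}\label{eq:local}
 d(w)\ge\gamma kE/2.
\end{equation}

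\subsection{Hyperbolicity and asphericity}

We use Gromov's local-to-global principle in the form due to Papasoglu
\cite{Papasoglu}; see also \cite[Appendix~A]{Ollivier}. For every $C$
there are $K,C'$ with the following property. Suppose a presentation
with relators of length three satisfies $\Area(W)\le C|W|$ for all
null words of area at most $K$. Then $\Area(W)\le C'|W|$ for all null
words. The other standard facts about hyperbolic groups used below
are in \cite{BH}.

\begin{lemma}\label{lem:hyperbolic}
For large $k$ the following hold.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item The Cayley graph of $(Q,S)$ has $Ck$-slim triangles. If $h=h'$
in $Q$, then $(h,h')$ has a diagram of size at most
$C(1+|h'h^{-1}|/k)$.
\item Every $w\ne1$ in the kernel of $H\to Q$ has $d(w)\ge\gamma k/2$.
In particular $Q_k\to H$.
\item The group $Q$ is admissible.
\end{enumerate}
\end{lemma}
\begin{proof}
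(i) Present $Q$ on the alphabet $\mathcal X=B_H(Lk)$. The relators are
the words of length three that are trivial in $H$, and the labels of
the triangles of $\Gamma$. The first kind alone present $H$, with a
linear isoperimetric constant independent of $k$. Indeed, the Cayley
graphs of $(H,\mathcal X)$ are uniformly hyperbolic, and Rips's
contraction fills loops of bounded length with boundedly many
triangles.

Let $W$ be a null word of area at most $K$, with value $w\in H$. There
is a reduced diagram for $(1,w)$ of size $E\le3K$, and
\eqref{eq:local} gives $E\le C|W|$. Removing its bands leaves boundedly
many planar pieces, whose boundary words have bounded total length.
Only finitely many such boundary data exist. We can therefore redefine
the map on each piece, keeping its boundary, so that its boundary
circles are connected by disjoint arcs which end on $\partial\Sigma$
and represent elements of bounded length.

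From these arcs and the rungs, select a spanning tree for the boundary
circles of $\Sigma$. It has at most $E/3$ arcs, and for large $k$ each
represents a letter of $\mathcal X$. Cutting along it gives a word in
$\mathcal X$ of length at most $|W|+3E$ that is trivial in $H$. Fill
this word and the inner circles, and compare $W$ with $\hat w$ in $H$.
We obtain $\Area(W)\le C|W|$, with $C$ independent of $K$.

The local-to-global principle now gives a linear isoperimetric
inequality independent of $k$. It bounds the sizes of diagrams as
stated, and makes $(Q,\mathcal X)$ uniformly hyperbolic. Since
$\mathcal X$-length is $\lceil|g|/Lk\rceil$, assertion (i) follows.

(ii) If $d(w)<\gamma k/2$, then by (i) there is a reduced diagram for
$(1,w)$ of bounded size. By \eqref{eq:local} its size is zero, so $w=1$.

(iii) By \eqref{eq:local}, a spherical diagram of bounded size reduces
to one of size zero. It is then null-homotopic in $Y_k$, since $Y$ is
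aspherical.

Let $\widetilde Y$ be the universal cover of $Y_k$. Let $\mathcal R$
be the Rips complex of $(Q,S)$ with parameter $Ck$, where $C$ is so
large that $\mathcal R$ is contractible and the boundary of each
$2$-cell of $\widetilde Y$ lies in a simplex. Map $\mathcal R^{(2)}$
to $\widetilde Y$ by fixing vertices, sending edges to geodesics, and
sending triangles to capped diagrams of least size. These sizes are
bounded by (i). By (ii) they are zero for triangles of perimeter less
than $k/C$; call these triangles small. The map therefore extends to
$\psi:\mathcal R^{(3)}\to\widetilde Y$.

Extend the inclusion of the Cayley graph to
$\chi:\widetilde Y\to\mathcal R^{(2)}$, triangulating each $2$-cell so
that all but boundedly many triangles are small. On each $2$-cell,
$\psi\chi$ differs from the identity by a spherical diagram of bounded
size. Thus $\psi\chi$ is homotopic to the identity, and
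$\pi_2(\widetilde Y)=0$. Finally, $Q$ is nonabelian for large $k$
by (ii).
\end{proof}

\subsection{Almost minimal lifts}

For $g\in Q$ let $\bar d(g)$ be the least value of $d$ on its lifts to
$H$.

\begin{lemma}\label{lem:lifts}
Fix $K_0$. For large $k$, every $g\in Q$ with $|g|\le K_0k$ has at most
$k^{O(1)}$ lifts $h'$ with $d(h')\le\bar d(g)+\gamma k/4$.
\end{lemma}
\begin{proof}
Fix a lift $h$ with $d(h)=\bar d(g)$. By Lemma~\ref{lem:hyperbolic}
there is $K$, depending on $K_0$ but not on $k$, such that $|h|\le Kk$
and each such pair $(h,h')$ has a reduced diagram of size at most $K$.
Fix one list $T$ over $h$ as in Lemma~\ref{lem:closed}.

We claim that all inner sides of these diagrams are old. Otherwise,
join two runs when a band joins them, and let $\mathcal C$ be a
connected component. Lemma~\ref{lem:inequality} gives $D_+>0$, so some
band joins $\mathcal C$ to $\hat h'$. Let $z$ be the smallest subword
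of $\hat h'$ containing the feet of all such bands. By
\eqref{eq:ancona}, $d(z)\ge D_+-O(1)$.

Cap the inner circles. The endpoints of an open run either coincide
in $\Gamma$ or span an edge, because the blocks are complete graphs.
Choose the caps so that each open run is cut off by a chord mapped to
this vertex or edge. Associate to an open run the disc it bounds with
its chord, and to a closed run its whole cap. Take the union of the
discs of $\mathcal C$ and of the bands joining $\mathcal C$ to itself
or to $\hat h'$. This is a connected subsurface of the capped disc,
which meets the outer circle only within $z$. Its frontier therefore
contains a simple path joining the two ends of $z$. That path consists
of chords, feet counted in $D_-$, and boundedly many rungs and
uncovered letters. By \eqref{eq:chord} and
Lemma~\ref{lem:inequality}, its value $z'\in H$ satisfies
\[
 d(z')\le D_-+q\ell+O(1)\le d(z)-\tfrac34\gamma k+O(1).
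\]
Moreover $z'=z$ in $Q$. Replacing $z$ by $z'$ in $\hat h'$ and using
\eqref{eq:ancona} gives a lift of $g$ with $d$-value at most
$\bar d(g)-\gamma k/2+O(1)$. This contradiction proves the claim.

Next, suppose a band has both feet on $\hat h'$, and let $z$ be the
subword they span. In $Q$ it equals the value $c$ of a rung. Almost
minimality gives $d(z)\le\gamma k/4+O(1)$. By
Lemma~\ref{lem:hyperbolic}(ii), $z=c$ in $H$, so $z$ has bounded length.

Thus $h'$ is a product of boundedly many factors, each of which has
bounded length or is a subword of the text of $T$, possibly inverted.
The text has length $O(k)$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
Only the bound on $b_Q(R)$ remains. Let $\eta:H\to\Prob(B(R))$ have
defect $b$, and let $\epsilon>0$. Identify the balls $B(R+1)$ in $H$
and $Q$. By Lemmas~\ref{lem:prefix} and~\ref{lem:hyperbolic}, we can
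fix an integer $K_1$ so that, with $n=K_1k$, the probabilities
$\beta_g$ on $Q$ satisfy $\norm{\beta_{sgt}-s\beta_g}_1\le\epsilon$
for all large $k$.

Fix $c>4\max_{s\in S}d(s)$. For $|g|\le10n$ and $j\le\gamma k/4c$, let
$F(g,j)$ be the set of lifts of $g$ with $d\le\bar d(g)+cj$. Then
$sF(g,j)t\subseteq F(sgt,j+1)$. Lemma~\ref{lem:lifts} and
\eqref{eq:averaging} give probabilities $\alpha_g$ on the lifts of $g$
with $\norm{\alpha_{sgt}-s\alpha_gt}_1=O(\log k/k)$. Define
\[
 \eta_1(g)=\sum_h\alpha_g(h)\eta(h)\quad(|g|\le10n),\qquad
 \eta_2(g)=\sum_x\beta_g(x)\eta_1(x)\quad(|g|\ge7n).
\]
Every lift of $g$ has length at least $|g|$. Hence $\eta_1$ has defect
at most $b+o(1)$ on its domain, and $\eta_2$ has defect at most
$b+\epsilon+o(1)$ on its domain. Interpolate linearly in $|g|$ from
$\eta_1$ to $\eta_2$ over $8n\le|g|\le9n$. This adds $O(1/n)$ to the
defect. Thus $b_Q(R)\le b+\epsilon+o(1)$.
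\end{proof}

\section{The limit group}\label{sec:limit}

A representation is \emph{tempered} if it extends to the reduced group
$C^*$-algebra.

\begin{theorem}\label{thm:group}
There is a torsion-free nonamenable marked group $G$ such that
\begin{enumerate}[label=\textup{(P\arabic*)},leftmargin=*]
\item\label{P1} every unitary representation without nonzero invariant
vectors is tempered;
\item\label{P2} $b_G(R)\to0$ as $R\to\infty$;
\item\label{P3} $\liminf_rr^{-1}\log c_G(r)=0$.
\end{enumerate}
This group has property~$(T)$, its only finite-dimensional irreducible
representation is trivial, and $L(G)$ is a factor.
\end{theorem}
\begin{proof}
In a hyperbolic group, $c_H(r)$ is bounded by a polynomial in $r$
\cite{OzawaWA}. So is the ratio $\norm{\lambda(f)}/\norm f_2$ for $f$
supported in $B(r)$ \cite{dlH}.

We construct successive admissible quotients of $F_2$. At each step
we retain a finite list of strict upper bounds on the invariants of
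Section~\ref{sec:marked}. Initially the list consists of
$\norm{\lambda(1_S)}<3.9$. By Lemma~\ref{lem:semicontinuity}, an
application of Proposition~\ref{prop:step} with large $k$ preserves
the list, and is injective on any prescribed ball.

At stage $n$, choose $r_n>r_{n-1}$ so large that, with
$C_n=e^{r_n/n}$, the current group satisfies
\[
 b(r_n)<1/n,\qquad c(r_n)<C_n,\qquad
 \norm{\lambda(1_A)}<C_n|A|^{1/2}\quad(\varnothing\ne A\subseteq B(r_n)).
\]
Add these bounds to the list, and require all later quotient maps to
be injective on $B(r_n)$. For each such $A$ and each $s\in S$, expand
$y=((1-s)1_A)^*((1-s)1_A)$ as a sum of $m=4|A|^2$ signed group
elements. The signs sum to zero, and
$\norm{\lambda(y_+)}<2C_n^2\sqrt m$. Apply
Proposition~\ref{prop:step}, with $e^\gamma=2C_n^2$, to these finitely
many elements in turn. At the end of the stage, the full $C^*$-norms
satisfy
\begin{equation}\label{eq:full}
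 \norm{(1-s)1_A}\le12C_n^6|A|^{1/2}
 \qquad(s\in S,\ A\subseteq B(r_n)).
\end{equation}

Let $G$ be the direct limit. It is torsion-free. Lower semicontinuity
gives nonamenability, \ref{P2} and \ref{P3}. The bounds
\eqref{eq:full} pass to quotients, so they hold in $C^*(G)$.

A nonnegative function $f$ on $B(r_n)$ with decreasing rearrangement
$(f_i)$ has the form $\sum_i(f_i-f_{i+1})1_{A_i}$, where $|A_i|=i$.
Moreover,
\[
 \sum_i(f_i-f_{i+1})\sqrt i\le\sum_if_i/\sqrt i
 \le(1+\log|B(r_n)|)^{1/2}\norm f_2.
\]
It follows that $\norm{(1-s)f}_{C^*(G)}\le e^{o(r_n)}\norm f_2$ for
all complex $f$ supported in $B(r_n)$. Let $x=x^*$ be supported in
$B(r)$, and take $f=x^j$ with $j=\lfloor r_n/r\rfloor$. For every
representation $\pi$ and vector $\xi$,
\[
 \norm{\pi(x)^j\pi(1-s)^*\xi}\le e^{o(j)}\norm{\lambda(x)}^j\norm\xi.
\]
Thus the spectral projection of $|\pi(x)|$ for
$(\norm{\lambda(x)},\infty)$ annihilates every vector
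$\pi(1-s)^*\xi$. If $\pi$ has no invariant vectors, these vectors span
a dense subspace. This proves \ref{P1}.

A tempered representation of a nonamenable group has no almost
invariant vectors and no nonzero finite-dimensional subrepresentation.
This gives property~$(T)$ and the assertion about finite dimensions.
In particular $G$ has no proper subgroup of finite index, so its finite
conjugacy classes are central. A central element commutes with the
generators at some finite stage, and is therefore trivial. Hence
$L(G)$ is a factor.
\end{proof}

Fix this group $G$ for the rest of the paper, and put $A=C_r^*(G)$.

\section{Equivariant maps and injectivity}\label{sec:injective}

\subsection{Weak containment of standard forms}

For a von Neumann algebra $\cM$, write $L^2(\cM)$ for its standard
form, $J$ for the conjugation, and $L^2(\cM)_+$ for the positive cone.
We need two known results.

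The first is due to Pisier \cite{Pisier95} for semifinite algebras and
to Haagerup in general; see \cite[Chapters~22--23]{PisierBook}. The
quantity $\norm{\sum x_iJx_iJ}^{1/2}$ is the norm of the tuple $(x_i)$
in the complex interpolation space, at parameter $1/2$, between the
row and column norms. Consequently a completely bounded map $u$ between
von Neumann algebras satisfies
\begin{equation}\label{eq:HP}
 \Bigl\|\sum_iu(x_i)Ju(x_i)J\Bigr\|
 \le\norm u_{cb}^2\Bigl\|\sum_ix_iJx_iJ\Bigr\|.
\end{equation}

The second is maximality of the geometric mean of two forms \cite{PW}.
Let $\pi:\cA\to\cM$ be a $*$-homomorphism with weakly dense image,
let $\xi\in L^2(\cM)_+$, and put
$\varphi=\langle\xi,\pi(\cdot)\xi\rangle$. If a positive sesquilinear
form $\beta$ on $\cA$ satisfies
$|\beta(x,y)|^2\le\varphi(x^*x)\varphi(yy^*)$, then
\begin{equation}\label{eq:PW}
 \beta(x,x)\le\langle\xi,\pi(x)J\pi(x)J\xi\rangle.
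\end{equation}

Now let $N$ be a finite von Neumann algebra. Put
$\cA=A\otimes_{\min}N$ and $\cN=L(G)\vt N$. Let $\pi:\cA\to\cM$ be a
unital $*$-homomorphism with weakly dense image.

\begin{lemma}\label{lem:containment}
The assignment $xJyJ\mapsto\pi(x)J\pi(y)J$ extends to a representation
on $L^2(\cM)$ of the algebra
$C^*(\cA,J\cA J)\subseteq\BH(L^2(\cN))$.
\end{lemma}
\begin{proof}
Take a finite family $(x_i)$ in $\C[B(r_0)]\otimes N$ that is invariant
under adjoints. Put $T=\sum x_iJx_iJ$ and
$T_\pi=\sum\pi(x_i)J\pi(x_i)J$. Both are selfadjoint. For
$j=\lfloor r/r_0\rfloor$, the power $T^j$ is a sum of the same form
with entries in $\C[B(r)]\otimes N$. Applying \eqref{eq:HP} to
$\pi\circ(\mathsf m_r\otimes\id):\cN\to\cM$ gives
$\norm{T_\pi}^j\le c_G(r)^2\norm T^j$. By \ref{P3},
$\norm{T_\pi}\le\norm T$. This extends by continuity to families in
$\cA$.

Let $\mathcal K$ be the weak-star closed convex hull of the states on
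$C^*(\cA,J\cA J)$ given by unit vectors in $L^2(\cN)_+$. Since $T$ is
selfadjoint and preserves the positive cone,
$\norm T=\max_{\omega\in\mathcal K}\omega(T)$. Fix a unit vector
$\xi\in L^2(\cM)_+$ and put
$s(x,y)=\langle\xi,\pi(x)J\pi(y)J\xi\rangle$. Both $s(x,x)$ and
$\omega(xJxJ)$ are unchanged when $x$ is replaced by $x^*$. Therefore,
for every finite family in $\cA$,
\[
 \sum_is(x_i,x_i)\le\max_{\omega\in\mathcal K}\sum_i\omega(x_iJx_iJ).
\]
By Hahn--Banach, there is a single $\omega\in\mathcal K$ such that
$\beta(x,y)=\omega(xJyJ)$ satisfies $\beta(x,x)\ge s(x,x)$ for all
$x$. The positive form $\beta-s$ vanishes at $(1,1)$, so
$\omega(x)=\langle\xi,\pi(x)\xi\rangle$ on $\cA$. Cauchy--Schwarz for
$\omega$ and \eqref{eq:PW} now give $\beta=s$.

Thus the assignment is contractive on the cyclic subspace generated
by $\xi$. These subspaces span $L^2(\cM)$.
\end{proof}

\subsection{Equivariant maps}

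Let $G$ act on $\ell^\infty(G)$ by left translation and on $\cM$ by
conjugation. We abbreviate ``unital completely positive'' to u.c.p.

\begin{proposition}\label{prop:equivariant}
In the preceding setting, assume one of the following.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item The representation $\pi|_G$ on $L^2(\cM)$ is disjoint from
$\lambda$.
\item No normal state of $\cM$ is invariant under conjugation by
$\pi(G)$.
\end{enumerate}
Then there is an equivariant u.c.p.\ map
$\Phi:\ell^\infty(G)\to\pi(N)'\cap\cM$.
\end{proposition}
\begin{proof}
Extend the representation in Lemma~\ref{lem:containment} to a u.c.p.\
map $\Theta$ on $\BH(\ell^2(G)\otimes L^2(N))$. It is a bimodule map
over $C^*(\cA,J\cA J)$. Let $p$ be the projection onto $\delta_1$, and
put $e=\Theta(p\otimes1)$. Then
\[
 \sum_g\pi(g)e\pi(g)^*\le1,\qquad\pi(g)J\pi(g)Je=e\quad(g\in G).
\]
By the first relation, $v\mapsto(\langle\pi(g)e\xi,v\rangle)_g$ is a
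bounded intertwiner into $\ell^2(G)$ for every $\xi$. By the second,
the vector functional of $e\xi$ on $\cM$ is conjugation invariant.
Either hypothesis forces $e=0$. Hence $\Theta$ vanishes on
$c_0(G)\otimes1$.

By \ref{P2}, choose maps $\eta_n:G\to\Prob(B(R_n))$ whose defects tend
to zero. For $f\in\ell^\infty(G)$ put
$f_n(g)=\sum_h\eta_n(g)(h)f(h)$. Let $\Phi(f)$ be the weak limit of
$\Theta(f_n\otimes1)$ along a fixed free ultrafilter. Modulo $c_0(G)$,
the maps $f\mapsto f_n$ are asymptotically left equivariant, and the
functions $f_n$ are asymptotically right invariant. Thus $\Phi$ is
equivariant and its range commutes with $J\pi(G)J$. Its range also
commutes with $J\pi(N)J$ and $\pi(N)$, by bimodularity. Therefore it
lies in $\pi(N)'\cap\cM$.
\end{proof}

\begin{lemma}\label{lem:isometry}
Let $\pi$ be a representation of $G$ in a von Neumann algebra
$P\subseteq\BH(\Hil)$, and let $\Phi:\ell^\infty(G)\to P$ be
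equivariant and u.c.p. For every $\epsilon>0$ there are a finite set
$\Omega\subseteq G$, whose size is a power of two, and an isometry
\[
 W:\Hil\to\ell^2(\Omega)\otimes\ell^2(\Omega)\otimes\Hil
\]
with entries in $P$, such that
$\norm{W\pi(s)-(\lambda(s)\otimes1\otimes1)W}^2\le\epsilon$ for
$s\in S$.
\end{lemma}
\begin{proof}
Take $\zeta$ as in \eqref{eq:zeta}, and let $\Omega\supseteq B(R)$.
For $h\in G$ put $f_h(x)=\zeta(hx)(h)^{1/2}$; this is zero for
$h\notin\Omega$. Let $v_h$ be the $h$-th column of the square root of
the positive matrix $(\Phi(f_gf_h))_{g,h\in\Omega}$, and put $v_h=0$
for $h\notin\Omega$. Thus $v_g^*v_h=\Phi(f_gf_h)$. Define
$W=\sum_h\delta_h\otimes v_h\pi(h)^*$. Equivariance gives $W^*W=1$.
For $Z=W\pi(s)-(\lambda(s)\otimes1\otimes1)W$ it gives
\[
 Z^*Z=\sum_h\pi(h)\Phi\bigl((f_{sh}-f_h)^2\bigr)\pi(h)^*
 =\Phi\Bigl(x\mapsto\sum_h
       \bigl(\zeta(sx)(sh)^{1/2}-\zeta(x)(h)^{1/2}\bigr)^2\Bigr).
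\]
The last function is at most $\epsilon$, by \eqref{eq:zeta}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:C}]
The invariant vectors contribute at most a summand $\C$, so by
\ref{P1} we may assume that $\pi$ is tempered. Apply
Proposition~\ref{prop:equivariant}(a) with $N=\C$ and
$\cM=\pi(G)''$. Take isometries $W_n$ from Lemma~\ref{lem:isometry},
with entries in $\cM$ and errors tending to zero. The u.c.p.\ maps
$T\mapsto W_n^*(1\otimes1\otimes T)W_n$ fix $\cM'$ pointwise, and
their values asymptotically commute with $\pi(G)$. A pointwise weak
cluster point is a conditional expectation onto $\cM'$. Hence $\cM'$
is injective, and so is $\cM$. For the last assertion, apply this to
the part of the universal representation disjoint from $\lambda$.
\end{proof}

\section{The measured comparison with the CAR spectrum}
\label{sec:measured}

Let $X$ be the space of irreducible representations of $G$ on
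$\Hil=\ell^2$, and write $\pi_x$ for the representation $x\in X$. All
of them are tempered. Fix a Borel probability $\mu$ on $X$. The
relation $E_G$ is Borel, and there is a Borel choice of unitary
intertwiners $U(x,y)$ from $\pi_x$ to $\pi_y$ for equivalent pairs
\cite[Section~2]{Lupini}.

\subsection{Natural fields}

A bounded Borel field of operators $(T_x)$ is \emph{natural} on a set
$X_0\subseteq X$ if
\begin{equation}\label{eq:natural}
 T_y=U(x,y)T_xU(x,y)^*
\end{equation}
for all equivalent $x,y\in X_0$. Let
$P\subseteq L^\infty(X,\mu)\vt\BH(\Hil)$ consist of the fields that are
natural on some conull Borel set. It contains the fields
$\pi(g)=(\pi_x(g))_x$.

\begin{proposition}\label{prop:natural}
The set $P$ is a von Neumann algebra, and there is an equivariant
u.c.p.\ map $\ell^\infty(G)\to P$.
\end{proposition}
\begin{proof}
Consider the symmetric Borel probabilities $\kappa$ on $E_G|_X$ with
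both marginals $\mu$. Let $P_\kappa$ be the von Neumann algebra of
fields satisfying \eqref{eq:natural} for $\kappa$-almost every pair.
Averaging two such probabilities shows that these algebras form a
downward directed family.

We claim that $P=\bigcap_\kappa P_\kappa$. Kellerer's duality theorem
\cite{Kellerer} implies that a Borel subset of $X^2$ which is null for
every coupling of $\mu$ with itself is disjoint from $X_0^2$ for some
conull Borel $X_0$. Any coupling can be restricted to $E_G$,
symmetrized, and completed along the diagonal to give one of our
measures $\kappa$. Applying the duality theorem to the set of
equivalent pairs where \eqref{eq:natural} fails proves the claim.

By pointwise weak compactness, it now suffices to find an equivariant
u.c.p.\ map into each $P_\kappa$. Give $Z=(E_G|_X)\times[0,1]$ the
product of $\kappa$ and Lebesgue measure. The fibers of
$(x,y,t)\mapsto x$ are nonatomic. By Rokhlin's theorem there is a
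measure-preserving automorphism of $Z$ that fixes $x$ and is ergodic
on almost every fiber. This automorphism and the flip
$(x,y,t)\mapsto(y,x,t)$ define an action of $F_2$ on $Z$.

Put $\pi_z=\pi_x$ for $z=(x,y,t)$. These representations are equivalent
along orbits, and their intertwiners are unique up to scalars.
Conjugation by the intertwiners therefore defines an action $\alpha$
of $F_2$ on $\mathcal D=L^\infty(Z)\vt\BH(\Hil)$. Its fixed algebra is
$P_\kappa$. Set
\[
 \cM=\mathcal D\rtimes_\alpha F_2,\qquad
 N=L^\infty(Z)\rtimes F_2\subseteq\cM.
\]

The finite algebra $N$ commutes with $\pi(A)$. In the regular
representation of the crossed product, $N$ consists of fields
$n(z)\in\BH(\ell^2(F_2))$, and $\sum\pi(a_i)n_i$ is the field
$\sum\pi_z(a_i)\otimes n_i(z)$. Thus the product map is continuous on
$A\otimes_{\min}N$. Its image is weakly dense, because irreducibility
implies that $\pi(A)$ and $L^\infty(Z)$ generate $\mathcal D$.

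A conjugation-invariant normal state of $\cM$ would restrict on
$\mathcal D$ to a nonzero field of trace-class operators commuting
with the $\pi_z(G)$. This is impossible in infinite dimension. Hence
Proposition~\ref{prop:equivariant}(b) gives an equivariant u.c.p.\ map
into $N'\cap\cM$. Compose it with the canonical expectation
$\cM\to\mathcal D$, which is $G$-equivariant and sends $N'\cap\cM$
into the fixed algebra $P_\kappa$.
\end{proof}

\subsection{The reduction}

Apply Lemma~\ref{lem:isometry} to $P$. Write
$\mathcal E=\ell^2(\Omega)\otimes\ell^2(\Omega)$, and let
$\theta:A\to\BH(\mathcal E)$ be the compression of $\lambda\otimes1$.
We obtain Borel fields of isometries
$W(x):\Hil\to\mathcal E\otimes\Hil$ whose entries are natural on a
conull set. Given finitely many $a\in A$, we can make
\begin{equation}\label{eq:factor}
 \operatorname*{ess\,sup}_x
 \norm{W(x)^*(\theta(a)\otimes1)W(x)-\pi_x(a)}
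\end{equation}
as small as we wish for each of them.

\begin{proof}[Proof of Theorem~\ref{intro:A}]
We choose such triples $(\mathcal E_n,\theta_n,W_n)$ recursively, with
$\dim\mathcal E_n>1$. Put
\[
 D_n=\BH(\mathcal E_1\otimes\dots\otimes\mathcal E_n),\qquad
 \Hil_n=\mathcal E_1\otimes\dots\otimes\mathcal E_n\otimes\Hil,
\]
and fix an orthonormal basis of each $\Hil_n$. For $m\le n$, let
$V_{m,n}(x):\Hil_m\to\Hil_n$ be the composition of the isometries
$1\otimes W_j(x)$, $m<j\le n$. Define
\[
 T^n_{m,s}(x)=V_{m,n}(x)(1\otimes\pi_x(s))V_{m,n}(x)^*
 \qquad(s\in S\cup\{1\}).
\]
These are contractions in $D_n\otimes P$. The \emph{test vectors at
stage $n$} are the vectors $V_{m,n}(x)e$, where $m\le n$ and $e$ is
among the first $n$ basis vectors of $\Hil_m$.

\emph{The recursion.}
Suppose $W_1,\dots,W_n$ have been chosen. By Lusin's theorem there is
a compact set $X_n$, with $\mu(X_n)>1-2^{-n}$, on which their entries
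are natural and strong-$*$ continuous. Fix one field $T=T^n_{m,s}$
and two points $x,y\in X_n$. Then
\[
 T(x)\oplus T(y)\in D_n\otimes(\pi_x\oplus\pi_y)(A)''.
\]
For inequivalent $x,y$ this follows from irreducibility, and for
equivalent $x,y$ it follows from naturality. Kaplansky density gives a
contraction $a\in D_n\otimes A$ such that $(\id\otimes\pi_z)(a)$ and
$T(z)$ differ by less than $1/n$ on all test vectors, for both $z=x$
and $z=y$.

This condition on $a$ is open in $(x,y)\in X_n^2$. By compactness,
finitely many contractions $a$ suffice for all pairs and all $m,s$.
Use \eqref{eq:factor} to choose $W_{n+1}$ so that, for each of them
and almost every $z$,
\begin{equation}\label{eq:next}
 \norm{V_{n,n+1}(z)^*\bigl((\id\otimes\theta_{n+1})(a)\otimes1\bigr)
       V_{n,n+1}(z)-(\id\otimes\pi_z)(a)}<1/n.
\end{equation}
Let $X_\infty$ be $\liminf_nX_n$ with the countably many exceptional
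null sets removed. It is a conull Borel set.

\emph{The CAR representations.}
For $x\in X_\infty$, let $\mathcal K_x$ be the inductive limit of the
spaces $\Hil_n$, with embeddings $V_{n,\infty}(x)$. The inductive limit
of the algebras $D_n$ is $\CAR$. It acts on $\mathcal K_x$ by a
representation $\tau_x$. Gram--Schmidt, applied to the images of the
basis vectors, identifies $\mathcal K_x$ with $\ell^2$ so that
$x\mapsto\tau_x$ is Borel. Define $T^\infty_{m,s}(x)$ by the same
formula as before, using $V_{m,\infty}(x)$.

Fix $x,y\in X_\infty$ and $m,s$. For large $n$, take the contraction
$a$ selected for these data at stage $n$, and put
$t_n=(\id\otimes\theta_{n+1})(a)\in D_{n+1}$. The choice of $a$ and
\eqref{eq:next} show that
\[
 \tau_z(t_n)\longrightarrow T^\infty_{m,s}(z)
 \quad\text{weakly, for both }z=x\text{ and }z=y.
\]
Hence every intertwiner $R$ from $\tau_x$ to $\tau_y$ intertwines
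$T^\infty_{m,s}(x)$ with $T^\infty_{m,s}(y)$. The case $s=1$ shows that
$R$ maps the copy of $\Hil_m$ in $\mathcal K_x$ into its copy in
$\mathcal K_y$. There it commutes with $D_m$, so it has the form
$1\otimes R_m$. The cases $s\in S$ show that $R_m$ intertwines $\pi_x$
with $\pi_y$.

For $x=y$, it follows that $R$ is scalar on each of these increasing
subspaces. Thus $\tau_x$ is irreducible. If $\pi_x$ and $\pi_y$ are
inequivalent, it follows that $R=0$. If they are equivalent,
naturality shows that the unitaries $1\otimes U(x,y)$ are compatible
with the connecting maps. They induce an equivalence of $\tau_x$ and
$\tau_y$. Therefore $x\mapsto\tau_x$ is a reduction on $X_\infty$.

The only point of $\Irr(G)$ outside $X$ is the trivial representation.
It can be accommodated because $E_{\C\oplus\CAR}\le_BE_{\CAR}$, by the
nuclear upper bound of \cite[Section~10]{Lupini}. The other properties
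of $G$ were proved in Theorem~\ref{thm:group}.
\end{proof}

\subsection{Consequences}

\begin{proof}[Proof of Theorem~\ref{intro:B}]
Let $f$ be a homomorphism as in the statement. Apply
Theorem~\ref{intro:A} to the image of the invariant probability under
$f$. Composing with the resulting reduction gives a homomorphism to
$E_{\CAR}$ on a conull Borel set. Lupini's rigidity theorem
\cite[Sections~4--5]{Lupini} says that such a homomorphism, defined on
any Borel set of positive measure, takes values in one class almost
everywhere. The same is therefore true of $f$.

Consider the translation action of $\mathrm{SL}_3(\mathbb Z)$ on its
$2$-adic completion. It is ergodic for Haar measure and its orbits are
null, so its orbit relation does not reduce to $E_G$. It does reduce to
unitary equivalence of infinite-dimensional irreducible representations
of $F_\infty$ \cite[Section~7]{Lupini}, and hence to that of $F_2$
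\cite[Theorem~1.10]{Thomas}. Thus $G$ is not representation universal.
Pullback along $F_2\to G$ gives $E_G\le_BE_{F_2}$.
\end{proof}

The same proof shows that the universal countable Borel equivalence
relation does not reduce to $E_G$.

\begin{corollary}\label{cor:CH}
Under CH there is a universally measurable reduction of $E_G$ to
$E_{\CAR}$.
\end{corollary}
\begin{proof}
Enumerate the Borel probabilities on $\Irr(G)$ as
$(\mu_\alpha)_{\alpha<\omega_1}$. By Jankov--von Neumann
uniformization, the reduction for $\mu_\alpha$ extends to a universally
measurable reduction $f_\alpha$ on the analytic saturation $Z_\alpha$
of its domain. Choose distinct $t_\alpha\in[0,1]$, and send
$x\in Z_\alpha\setminus\bigcup_{\beta<\alpha}Z_\beta$ to
$\mathrm{ev}_{t_\alpha}\otimes f_\alpha(x)$. The pieces cover
$\Irr(G)$, and each probability is concentrated on countably many of
them. So this is a universally measurable reduction to
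$E_{C[0,1]\otimes\CAR}$. Apply the nuclear upper bound again.
\end{proof}

\section{The remaining questions}

Theorem~\ref{intro:B} answers Thomas's question, and
Theorem~\ref{intro:A} shows that measure reducibility of unitary duals
does not detect amenability. The corresponding Borel question remains.

\begin{question}
Is $E_G\le_BE_{\CAR}$, for this group or for some other nonamenable
group?
\end{question}

The measure enters our proof twice: in the construction of natural
fields, and in the use of Lusin's theorem. A negative answer for $G$
would give a third nonsmooth degree among duals of countable groups,
which no measure could separate from the amenable degree.

\begin{question}
Is every countable residually finite nonamenable group representation
universal?
\end{question}

Our construction says nothing about this case, since \ref{P1} excludes
nontrivial finite quotients.

\end{document}
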